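\documentclass[12pt,reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\PIdeg}{PIdeg}
\DeclareMathOperator{\lead}{lead}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\Ol}{\mathcal O_{\boldsymbol\lambda}}
\newcommand{\Om}{\mathcal O_{\boldsymbol\mu}}

\begin{document}

\title[Prime factors of $q$-skew polynomial rings]{Removing Derivations from Prime Factors of $q$-Skew Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A=k[x_1][x_2;\tau_2,\delta_2]\dotsb[x_n;\tau_n,\delta_n]$, where $k$ is any field, $\tau_i(x_j)=\lambda_{ij}x_j$, and each $\delta_i$ is $q_i$-skew with $q_i\ne1$. We show that for every prime ideal $P$, the Goldie quotient ring of $A/P$ is a matrix ring over the Goldie quotient ring of a prime factor of a quantum affine space. The matrices have size $m_1\dotsm m_n$ and the quantum affine space has parameters $\lambda_{ij}^{m_im_j}$, where $m_i$ is either $1$ or the order of $q_i$. No higher derivations, local nilpotence or polynomial identities are assumed, and $P$ need not be completely prime. We also show that Haynal's isomorphism of quotient division rings holds without higher derivations over every noetherian PI coefficient domain, but not over every noetherian domain.
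\end{abstract}
\maketitle

\section{Introduction}

This paper develops a method for removing the derivations from an arbitrary prime factor of an iterated $q$-skew polynomial ring. The rings in question have the form
\[
A=R[x_1;\tau_1,\delta_1]\dotsb[x_n;\tau_n,\delta_n],\qquad \tau_i(x_j)=\lambda_{ij}x_j,\qquad \delta_i\tau_i=q_i\tau_i\delta_i,
\]
with $q_i\neq1$, and one wishes to compare them with $A'=R[y_1;\tau_1']\dotsb[y_n;\tau_n']$. When $R$ is the base field $k$, the ring $A'$ is the quantum affine space $\Ol(k^n)$. Comparisons of this kind go back to J\o ndrup \cite{jondrup}, for PI degrees in characteristic zero, and to Cauchon \cite{cauchon}, for locally nilpotent $\delta_i$ with no $q_i$ a root of unity. Haynal allowed roots of unity by assuming that every $\delta_i$ extends to a locally nilpotent, iterative higher $q_i$-skew $\tau_i$-derivation. Her main theorem \cite[Theorem 4.6]{haynal} then gives $\Fract A\cong\Fract A'$, and hence equality of PI degrees, for a noetherian domain $R$. For $R=k$ and a \emph{completely} prime ideal $P$, she also obtained $\Fract(A/P)\cong\Fract(\Ol(k^n)/Q)$ for some $Q$ \cite[Corollary 6.3]{haynal}.

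Later work has taken two directions. For the zero ideal, Leroy and Matczuk \cite{LM} dispensed with higher derivations when $A$ itself is a prime PI ring. For $R=k$, Jordan \cite{jordan} gave an algorithm, requiring neither nilpotence nor a $q$-skew relation, which finds either a quantum torus between $A$ and $\Fract A$ or a Weyl algebra inside $\Fract A$. For nonzero ideals, Launois, Lopes and Rogers \cite{LLR} extended Cauchon's algorithm to roots of unity, keeping the higher derivations and the restriction to completely prime ideals. At roots of unity this restriction is serious: it excludes the annihilator of every absolutely simple module of finite dimension greater than one. Panov \cite{panov} studied such modules by Poisson methods, for algebras obtained by specializing a one-parameter family at suitable roots of unity.

Our main theorem, Theorem \ref{main}, drops both the higher derivations and the restriction on $P$. For $R=k$ and \emph{every} prime ideal $P$ of $A$, it gives
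\[
\Fract(A/P)\cong M_{m_1\dotsm m_n}\bigl(\Fract(\Om(k^n)/Q)\bigr),\qquad \mu_{ij}=\lambda_{ij}^{m_im_j},
\]
where $Q$ is prime and each $m_i$ is $1$ or the order of $q_i$. This is a form of the quantum Gel'fand-Kirillov conjecture for all prime factors, at all parameter values and in all characteristics. In the PI case it describes the PI degrees of all prime factors. The matrix ring cannot be omitted. For other coefficient rings we treat only the zero ideal. There we prove that $\Fract A\cong\Fract A'$ whenever $R$ is a noetherian PI domain, whether or not $A$ is PI (Theorem \ref{torus}), and that this can fail when $R$ is an arbitrary noetherian domain.

The second section shows that $q$-skew derivations become inner on certain localizations. The third shows that $\delta_i^{\ell}$ is inner, with no localization at all, when $R=k$ and $q_i$ has order $\ell$. This fact replaces the identity $\delta_i^\ell=0$, which follows from Haynal's hypotheses but fails in general. In the fourth section we remove a single derivation from a prime factor, and in the fifth we prove the main theorem and its corollaries. The last section contains examples marking the limits of the results, and a question that we leave open.

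We work under the following conventions:
\begin{itemize}
\item $k$ is a field of any characteristic, and rings are $k$-algebras;
\item homomorphisms and skew derivations are $k$-linear;
\item in $R[x;\tau,\delta]$ the map $\tau$ is an automorphism, and $xr=\tau(r)x+\delta(r)$;
\item $\Fract$ denotes the Goldie quotient ring of a semiprime noetherian ring.
\end{itemize}

A $\tau$-derivation $\delta$ is \emph{$q$-skew}, for $q\in k^\times$, if $\delta\tau=q\tau\delta$. In that case $\tau$ extends to an automorphism $\hat\tau$ of $R[x;\tau,\delta]$ with $\hat\tau(x)=q^{-1}x$. Skew derivations extend uniquely to Goldie quotient rings \cite[Lemma 1.3]{goodearl}, and so remain $q$-skew there. The \emph{inner} $\tau$-derivations are the maps $(\ad a)(r)=ar-\tau(r)a$. Thus $\delta=\ad a$ exactly when $(x-a)r=\tau(r)(x-a)$ for all $r\in R$. If $g$ is an automorphism of $R[x;\tau,\delta]$ with $g(R)=R$ and $g(x)=\kappa x$, $\kappa\in k^\times$, then the defining relation shows that
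\begin{equation}\label{equivariance}
g\tau=\tau g\quad\text{and}\quad g\delta=\kappa\,\delta g\quad\text{on }R.
\end{equation}

\begin{definition}
The ring $A=R[x_1;\tau_1,\delta_1]\dotsb[x_n;\tau_n,\delta_n]$ is \emph{admissible over $R$} if, for each $i$:
\begin{itemize}
\item[(1)] $\tau_i(R)=R$, and $\tau_i(x_j)=\lambda_{ij}x_j$ with $\lambda_{ij}\in k^\times$ for all $j<i$;
\item[(2)] either $\delta_i=0$, or $\delta_i$ is $q_i$-skew for some $q_i\ne1$.
\end{itemize}
We write $A_i$ for the subring generated by $R,x_1,\dots,x_i$. An automorphism $g$ of $A$ is \emph{diagonal} if $g(R)=R$ and $g(x_i)\in k^\times x_i$ for all $i$.
\end{definition}

We complete $\boldsymbol\lambda=(\lambda_{ij})$ by $\lambda_{ii}=1$ and $\lambda_{ji}=\lambda_{ij}^{-1}$. The quantum affine space $\Ol(k^n)$ has generators $y_1,\dots,y_n$ and relations $y_iy_j=\lambda_{ij}y_jy_i$.

\section{Inner $q$-Skew $\tau$-Derivations}

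An inner $q$-skew derivation is induced by a preferred element. We will use this repeatedly to keep track of automorphisms.

\begin{lemma}\label{normalize}
Let $F$ be a domain or a simple ring, and let $\delta$ be an inner $q$-skew $\tau$-derivation of $F$ with $q\ne1$. There is exactly one $a\in F$ such that $\delta=\ad a$ and $\tau(a)=q^{-1}a$.
\end{lemma}

\begin{proof}
If $\ad c=0$, then $c$ is normal, hence zero or regular, and $c^2=\tau(c)c$ gives $\tau(c)=c$. This proves uniqueness. If $\delta=\ad b$, then also $\delta=q\tau\delta\tau^{-1}=\ad(q\tau(b))$. Hence $c=q\tau(b)-b$ satisfies $\ad c=0$ and $\tau(c)=c$. Take $a=b+(1-q)^{-1}c$.
\end{proof}

The next proof combines the Skolem-Noether argument of \cite{LM}, which is the case $s=0$, with the decomposition into homogeneous components used for quantum tori in \cite{jordan}.

\begin{proposition}\label{graded}
Let $S=\bigoplus_{\gamma\in\Z^s}S_\gamma$ be a graded ring in which every $S_\gamma$ contains a unit and $D=S_0$ is a division ring, finite dimensional over its center $Z$. If $\tau$ is a degree-preserving automorphism of $S$, then every $q$-skew $\tau$-derivation $\delta$ of $S$ with $q\ne1$ is inner.
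\end{proposition}

\begin{proof}
Note that $S$ is a domain. Suppose first that $\delta$ is homogeneous of degree $\gamma$. Conjugation by any unit of $S_\gamma$ induces the same automorphism $\sigma$ of $Z$.

Assume that $\sigma(z)\ne\tau(z)$ for some $z\in Z$. Expanding $\delta(zd)=\delta(dz)$ for $d\in D$ shows that $\delta$ agrees on $D$ with $\ad a$, where $a=(\sigma(z)-\tau(z))^{-1}\delta(z)$. Put $\delta'=\delta-\ad a$, and let $b$ be a homogeneous unit. Applying $\delta'$ to $bz=(bzb^{-1})b$, we find that $u=\tau(b)^{-1}\delta'(b)\in S_\gamma$ satisfies $uz=\tau(z)u$. Since also $uz=\sigma(z)u$, we get $u=0$. So $\delta=\ad a$.

Assume instead that $\sigma=\tau|_Z$. By the Skolem-Noether theorem there is a unit $w\in S_\gamma$ with $wd=\tau(d)w$ for all $d\in D$. The automorphism $\psi(f)=w^{-1}\hat\tau(f)w$ of $S[x;\tau,\delta]$ fixes $D$ pointwise, and
\[
\psi(w^{-1}x)=q^{-1}w^{-1}x+d_0,\qquad d_0=q^{-1}w^{-1}\tau(w)^{-1}\delta(w)\in D.
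\]
So $v=w^{-1}x-(1-q^{-1})^{-1}d_0$ satisfies $\psi(v)=q^{-1}v$. Let $b$ be a homogeneous unit. Since $b$ and $\psi(b)$ conjugate $D$ in the same way, $\psi(b)=cb$ with $c\in Z$. Moreover,
\begin{equation}\label{vb}
vb-cbv=eb\quad\text{for some }e\in D.
\end{equation}
If $b\in D$, then $c=1$, and $\psi$ multiplies the left side of \eqref{vb} by $q^{-1}$ while fixing the right side. Thus $v$ commutes with $D$. For general $b$ it now follows that $\psi$ multiplies the left side by $q^{-1}c$ and the right side by $c$, so $e=0$. Therefore $(wv)b=\tau(b)(wv)$. As $wv\in x+S_\gamma$, the derivation $\delta$ is again induced by an element of $S_\gamma$.

In general $\delta$ is the sum of its homogeneous components $\delta_\gamma$, which are $q$-skew $\tau$-derivations. Each element of $S$ is killed by all but finitely many of them. By the above and the proof of Lemma \ref{normalize}, $\delta_\gamma=\ad a_\gamma$ with $a_\gamma\in S_\gamma$ and $\tau(a_\gamma)=q^{-1}a_\gamma$. It remains to show that only finitely many $a_\gamma$ are nonzero.

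If not, we can select nonzero $b_1,b_2,\dotsc$ among them with $(\ad b_j)(b_i)=0$, that is, $b_jb_i=q^{-1}b_ib_j$, for all $i<j$. Cut this sequence into consecutive blocks of length $2s+4$. Within one block, Laurent monomials $b^\alpha$ and $b^\beta$ commute up to the scalar $q^{\omega(\alpha,\beta)}$, where $\omega$ is the alternating form on $\Z^{2s+4}$ whose matrix has all entries above the diagonal equal to $1$. This form is unimodular. The vectors $\alpha$ with $\sum\alpha_i=0$ and $b^\alpha\in D$ form a direct summand of rank at least $s+3$, so $\omega$ does not vanish on it modulo any prime. Hence each block yields two noncommuting elements of $D$ which commute with all the $b_i$ outside the block. The centralizers in $D$ of the first one, two, three, \dots\ of these pairs form an infinite strictly descending chain of $Z$-subspaces, which is impossible.
\end{proof}

This settles the case of the zero ideal over PI coefficient rings. For $R=k$, the resulting quantum torus is one that Jordan's algorithm \cite{jordan} also provides.

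\begin{theorem}\label{torus}
Let $A$ be admissible over a noetherian PI domain $R$, and put $T_0=\Fract R$. There are elements $y_i=x_i-a_i$ and skew Laurent rings $T_i=T_{i-1}[y_i^{\pm1};\tau_i]$ with $A_i\subseteq T_i\subseteq\Fract A_i$, such that:

{\rm(1)} $a_i\in T_{i-1}$ and $\delta_i=\ad a_i$, where $a_i=0$ if $\delta_i=0$, and $\tau_i(a_i)=q_i^{-1}a_i$ otherwise;

{\rm(2)} if $g$ is a diagonal automorphism of $A_i$ with $g(x_j)=\kappa_jx_j$, then $g(y_j)=\kappa_jy_j$ for all $j\le i$.

Consequently, $\Fract A\cong\Fract R[y_1;\tau_1']\dotsb[y_n;\tau_n']$, where $\tau_i'|_R=\tau_i|_R$ and $\tau_i'(y_j)=\lambda_{ij}y_j$.
\end{theorem}

\begin{proof}
Suppose that $T_{i-1}$ has been constructed, and extend $\tau_i$ and $\delta_i$ to $\Fract A_{i-1}$. By (2), $\tau_i$ restricts to a degree-preserving automorphism of the $\Z^{i-1}$-graded ring $T_{i-1}$. The set of $t\in T_{i-1}$ with $\delta_i(t)\in T_{i-1}$ is a subring containing $A_{i-1}$. It contains the inverse of any of its elements that is a unit of $T_{i-1}$, because $\delta_i(t^{-1})=-\tau_i(t)^{-1}\delta_i(t)t^{-1}$. So it contains $T_0,T_1,\dots,T_{i-1}$ in turn.

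By Posner's theorem, $T_0$ is finite dimensional over its center. Proposition \ref{graded} and Lemma \ref{normalize} now give a unique $a_i$ as in (1). Then $T_{i-1}[x_i;\tau_i,\delta_i]=T_{i-1}[y_i;\tau_i]$, and we invert $y_i$ to obtain $T_i$. For $g$ as in (2), equation \eqref{equivariance} shows that $\kappa_i^{-1}g(a_i)$ also satisfies (1). Hence $g(a_i)=\kappa_ia_i$ and $g(y_i)=\kappa_iy_i$. The last assertion holds because both division rings equal $\Fract T_n$.
\end{proof}

For prime factors we will meet derivations of a Goldie quotient ring that are not known to preserve any graded subring. We handle them with the following notion.

\begin{definition}
An automorphism $\tau$ of a ring $F$ is \emph{balanced} if $\tau^{-1}\delta\tau-\delta$ is inner for every $\tau$-derivation $\delta$ of $F$.
\end{definition}

If $\tau$ is balanced, then every $q$-skew $\tau$-derivation $\delta$ with $q\ne1$ is inner, since $\tau^{-1}\delta\tau-\delta=(q-1)\delta$.

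\begin{lemma}\label{morita}
Let $\tau$ be a balanced automorphism of $F$. Then $\tau'(r)=u\tau(r)u^{-1}$ is balanced for every unit $u\in F$, and the entrywise extension of $\tau$ to $M_N(F)$ is balanced.
\end{lemma}

\begin{proof}
By the defining relation, $\tau^{-1}\delta\tau-\delta$ is inner if and only if $\tau$ extends to an automorphism $\phi$ of $F[x;\tau,\delta]$ with $\phi(x)\in x+F$. Every $\tau'$-derivation has the form $u\delta$ for a $\tau$-derivation $\delta$, and $F[x;\tau,\delta]=F[ux;\tau',u\delta]$. The automorphism $f\mapsto u\phi(f)u^{-1}$ extends $\tau'$ and sends $ux$ into $u\tau(u)xu^{-1}+F=ux+F$. So $\tau'$ is balanced.

A $\tau$-derivation of $M_N(F)$ restricts to an ordinary derivation on the separable algebra $M_N(k)$. After subtracting an inner $\tau$-derivation, it therefore kills $M_N(k)$, and is then the entrywise extension of a $\tau$-derivation of $F$. The second claim follows.
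\end{proof}

Let $Q$ be a prime ideal of a quantum affine space $\Om(k^n)$, let $F=\Fract(\Om(k^n)/Q)$, and let $Z$ be the center of $F$. We recall the standard description of $F$. Each $y_i$ is normal, so its image is zero or a unit. Put $J=\{i\mid y_i\notin Q\}$, and let $\Gamma$ be the quotient of $\Z^J$ by the radical of the bicharacter $(\mu_{ij})_{i,j\in J}$. A Laurent monomial lies in $Z$ exactly when its exponent lies in that radical. Choose a Laurent monomial $h_\gamma\in F$ for each $\gamma\in\Gamma$. These are eigenvectors with distinct characters for conjugation by the $y_i$, $i\in J$, so they are linearly independent over $Z$. Thus
\begin{equation}\label{twisted}
S=\bigoplus_{\gamma\in\Gamma}Zh_\gamma
\end{equation}
is a twisted group algebra. It contains $\Om(k^n)/Q$, so $F$ is its two-sided classical quotient ring. Since $\Gamma$ embeds in $\operatorname{Hom}(\Gamma,k^\times)$, the order of its torsion subgroup is invertible in $k$.

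\begin{proposition}\label{balanced}
If a diagonal automorphism of $\Om(k^n)$ stabilizes $Q$, then the automorphism $\tau$ that it induces on $F$ is balanced.
\end{proposition}

\begin{proof}
If $\tau(z)\neq z$ for some $z\in Z$, then every $\tau$-derivation $\delta$ equals $\ad\bigl((z-\tau(z))^{-1}\delta(z)\bigr)$. If $\tau$ is inner, apply Lemma \ref{morita} to the identity. So assume that $\tau$ is $Z$-linear and not inner. For a $\tau$-derivation $\delta$ and $z\in Z$ we have $\delta(z)r=\tau(r)\delta(z)$ for all $r\in F$. A nonzero $\delta(z)$ would be a unit inducing $\tau$. Hence $\delta$ is $Z$-linear.

Let $M$ be $F$ with the bimodule structure $r\cdot f\cdot r'=\tau(r)fr'$. The group $\Gamma$ acts on $M$ by $\gamma\cdot f=\tau(h_\gamma)fh_\gamma^{-1}$. Since $\tau(h_\gamma)\in k^\times h_\gamma$, the map $\tau:M\to M$ commutes with this action. The function $c_\delta(\gamma)=\delta(h_\gamma)h_\gamma^{-1}$ is a $1$-cocycle. It is a coboundary exactly when $\delta$ is inner, because $\delta$ is determined by its values on $S$. Also $c_{\tau^{-1}\delta\tau}=\tau^{-1}c_\delta$. It therefore suffices to show that $\tau$ acts trivially on $H^1(\Gamma,M)$.

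Write $\Gamma=\Phi\times\Z^d$ with $\Phi$ finite. As $|\Phi|$ is invertible in $k$, Poincar\'e duality for $\Z^d$ \cite[VIII.10]{brown} gives isomorphisms, natural in $M$,
\[
H^1(\Gamma,M)\cong H^1(\Z^d,M^\Phi)\cong H_{d-1}(\Z^d,M^\Phi)\cong H_{d-1}(\Gamma,M).
\]
(All terms vanish if $d=0$.) We next identify the last term with Hochschild homology of $F$ over $Z$. Map the group algebra $Z\Gamma$ to $F^e=F\otimes_ZF^{\rm op}$ by $\gamma\mapsto h_\gamma\otimes h_\gamma^{-1}$. The subring $S^e$ is a free right $Z\Gamma$-module on the elements $h_\gamma\otimes1$, and $F^e$ is flat over $S^e$. Moreover $F^e\otimes_{Z\Gamma}Z=F\otimes_SF=F$. Flat base change gives
\[
H_*(\Gamma,M)\cong\operatorname{Tor}^{F^e}_*(M,F)=HH_*(F,M).
\]
This isomorphism respects the actions of $\tau$, because $\tau\otimes\tau$ fixes the image of $Z\Gamma$ pointwise.

Finally, $\tau$ acts trivially on $HH_*(F,M)$ by the usual homotopy for paracyclic modules \cite{GJ}, which we recall. In degree $m$, the Hochschild differential on $F^{\otimes(m+1)}$ is
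\[
b(f_0\otimes\dots\otimes f_m)=b'(f_0\otimes\dots\otimes f_m)+(-1)^m\tau(f_m)f_0\otimes f_1\otimes\dots\otimes f_{m-1},
\]
where $b'$ is the bar differential. Put
\[
t(f_0\otimes\dots\otimes f_m)=(-1)^m\tau(f_m)\otimes f_0\otimes\dots\otimes f_{m-1},
\]
and let $\epsilon(\xi)=1\otimes\xi$ and $\nu=1+t+\dots+t^m$. Then $b\epsilon+\epsilon b'=1-t$ and $b'\nu=\nu b$. Hence
\[
b(\epsilon\nu)+(\epsilon\nu)b=(1-t)\nu=1-t^{m+1}=1-\tau^{\otimes(m+1)}.\qedhere
\]
\end{proof}

\section{Powers of a $q$-Skew $\tau$-Derivation}

In this section $A$ is admissible over $k$, and $T=T_n$ is the quantum torus of Theorem \ref{torus}. It has the basis $y^\gamma=y_1^{\gamma_1}\dotsm y_n^{\gamma_n}$, $\gamma\in\Z^n$. Let $\pi:T\to T$ be the linear map that fixes the central monomials and kills the others.

When $A$ is PI, $\pi$ is a normalized trace, and the next result reflects the classical fact that maximal orders are closed under traces (see \cite[13.9]{MR}). We reach the general case by reduction to a finite field.

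\begin{proposition}\label{trace}
$\pi(A)\subseteq A$.
\end{proposition}

\begin{proof}
Order $\Z^n$ lexicographically, with the last coordinate most significant. For nonzero $f\in T$, let $\lead(f)$ be the largest exponent occurring in $f$. Then $\lead(ff')=\lead(f)+\lead(f')$. Since $x_i\in y_i+T_{i-1}$, each basis element $x^\alpha=x_1^{\alpha_1}\dotsm x_n^{\alpha_n}$ of $A$ equals $y^\alpha$ plus lower terms. So the leading exponents of elements of $A$ are precisely the elements of $\Z_{\ge0}^n$.

Suppose that $f\in A$ and $z=\pi(f)\notin A$. Cancel leading terms of $z$ by multiples of the $x^\alpha$ for as long as possible. As $\Z_{\ge0}^n$ is well ordered, we arrive at $h\in A$ such that $\gamma=\lead(z-h)$ has a negative coordinate.

Choose a finitely generated $\Z$-subalgebra $\Lambda$ of $k$ containing:
\begin{itemize}
\item all $\lambda_{ij}$, and the coefficients of all $a_i$ in the basis $\{y^\beta\}$;
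\item the coefficients of $f$, $h$ and all $\delta_i(x_j)$ in the basis $\{x^\alpha\}$;
\item the inverse of the leading coefficient of $z-h$;
\item $(\kappa-1)^{-1}$, whenever $y^\beta$ occurs in $f$ and $y_jy^\beta=\kappa y^\beta y_j$ with $\kappa\ne1$.
\end{itemize}
Then $\bigoplus\Lambda x^\alpha$ is a subring of $\bigoplus\Lambda y^\beta$. Reduce modulo a maximal ideal of $\Lambda$, whose residue field $\mathbb F$ is finite. We obtain a quantum torus $\bar T$ over $\mathbb F$ and a subring $\bar A$ spanned by the $\bar x^\alpha$. Leading exponents of elements of $\bar A$ still lie in $\Z^n_{\ge0}$. By the choice of $\Lambda$, we have $\lead(\bar z-\bar h)=\gamma$, and $\bar z$ is the sum of the central terms of $\bar f$.

Let $\Delta=\Fract\bar T$, with center $K$, and let $e=|\mathbb F^\times|$. The $y_i^e$ are central, so $d=\dim_K\Delta$ divides $e^n$ and is nonzero in $\mathbb F$. The subalgebra $K\bar A$ is a division ring, so it contains $y_1,\dots,y_n$ in turn and equals $\Delta$. The trace of left multiplication on $\Delta$ is invariant under conjugation, and therefore vanishes on noncentral monomials. Thus left multiplication by $\bar f$ has trace $d\bar z$.

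We now use Razmyslov's trace identity. The Capelli polynomial
\[
c(r_1,\dots,r_d;s_0,\dots,s_d)=\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,s_0r_{\sigma(1)}s_1\dotsm r_{\sigma(d)}s_d
\]
is not an identity of any central simple algebra of dimension $d$. Being multilinear, it is not an identity of $\bar A$, so its values on $\bar A$ span a nonzero ideal $I$ of $\bar A$. Since $c$ is $K$-multilinear and alternating in $d=\dim_K\Delta$ variables,
\[
\sum_{i=1}^dc(r_1,\dots,\bar fr_i,\dots,r_d;s_0,\dots,s_d)=d\bar z\,c(r_1,\dots,r_d;s_0,\dots,s_d).
\]
Hence $\bar zI\subseteq I$. For nonzero $u\in I$ we get $(\bar z-\bar h)^mu\in\bar A$, and so $m\gamma+\lead(u)\in\Z^n_{\ge0}$, for all $m\geq 1$. This contradicts the choice of $\gamma$.
\end{proof}

\begin{theorem}\label{theta}
Write $A=R[x;\tau,\delta]$, where $R=A_{n-1}$ and $x=x_n$. Suppose that $\delta\ne0$ and that $q=q_n$ has finite order $\ell$. Then there is $\theta\in x^\ell+R$ such that
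\[
\theta r=\tau^\ell(r)\theta\ \ (r\in R),\qquad\theta x=x\theta,\qquad g(\theta)=\kappa^\ell\theta
\]
for every diagonal automorphism $g$ of $A$, where $g(x)=\kappa x$. In particular, $\delta^\ell$ is an inner $\tau^\ell$-derivation of $R$.
\end{theorem}

\begin{proof}
Write $x=y+a$ with $y=y_n$ and $a=a_n$. Since $ya=q^{-1}ay$, the $q$-binomial theorem gives $x^\ell=y^\ell+a^\ell$. The ring $A^+=A[w;\hat\tau^{-\ell}]$ is admissible over $k$, with quantum torus $T[w^{\pm1};\hat\tau^{-\ell}]$. There $w$ commutes with $x$ and $y$, and $y^\ell w$ is central. So
\[
\pi(x^\ell w)=(y^\ell+b)w,
\]
where $b\in T_{n-1}$ is the sum of some of the terms of $a^\ell$. By Proposition \ref{trace} for $A^+$, the element $\theta=y^\ell+b$ lies in $A$. Comparing degrees in $x$ and $y$ shows that $A\cap T_{n-1}=R$, so $x^\ell-\theta=a^\ell-b\in R$.

The two commutation relations hold because $\theta w$ is central. A diagonal automorphism $g$ scales every monomial of $T$, and it multiplies $y^\ell$ and $a^\ell$ by $\kappa^\ell$. So it multiplies every term of $a^\ell$ by $\kappa^\ell$, and $g(\theta)=\kappa^\ell\theta$. The last assertion follows from the $q$-Leibniz rule $x^\ell r=\tau^\ell(r)x^\ell+\delta^\ell(r)$.
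\end{proof}

\section{Removing One Derivation from a Prime Factor}

Here $R$ is any noetherian ring, and $A=R[x;\tau,\delta]$ with $\delta$ a $q$-skew $\tau$-derivation, $q\ne1$. Let $G$ be a group of automorphisms of $A$ such that $g(R)=R$ and $g(x)=\kappa_gx$, $\kappa_g\in k^\times$, for all $g\in G$. We make two assumptions.
\begin{itemize}
\item[(a)] If $\p$ is a prime ideal of $R$ with $\tau(\p)=\p$ and $\delta(\p)\subseteq\p$, then $\delta$ induces an inner $\tau$-derivation of $\Fract(R/\p)$.
\item[(b)] If $q$ has finite order $\ell$, there is $\theta\in x^\ell+R$ with $\theta x=x\theta$, $\theta r=\tau^\ell(r)\theta$ for $r\in R$, and $g(\theta)=\kappa_g^\ell\theta$ for $g\in G$.
\end{itemize}

Fix a prime ideal $P$ of $A$, and put $\Omega=\Fract(A/P)$. We study $\Omega$ through annihilator primes and induced bimodules, an approach due to Goodearl and Letzter \cite{GL}; see also Goodearl's study of uniform ranks \cite{ranks}. The first lemma collects standard facts.

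\begin{lemma}\label{bimodules}
{\rm(1)} If $U$ is a nonzero left ideal of $\Omega$, then $UA=\Omega$.

{\rm(2)} Let $C$ be a noetherian subring of $A$, and $U$ a simple $(\Omega,C)$-subbimodule of $\Omega$. Then the annihilator $\p$ of $U$ in $C$ is prime, and $U$ is an $(\Omega,\Fract(C/\p))$-bimodule.

{\rm(3)} An artinian subring of $\Omega$ containing $A/P$ equals $\Omega$.
\end{lemma}

\begin{proof}
(1) Right multiplication by a regular element of $A/P$ is injective on the finite length left module $UA$, hence bijective. So $UA$ is an ideal of $\Omega$.

(2) If $I$ is an ideal of $C$ not contained in $\p$, then $UI=U$, so $\p$ is prime. The torsion submodule of $U$ over $C/\p$ is a subbimodule. If it were $U$, one regular element would kill a finite set of left generators of $U$, hence all of $U$, which is absurd. So regular elements of $C/\p$ act injectively, and therefore bijectively.

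(3) A non-zero-divisor of an artinian ring is a unit of that ring.
\end{proof}

\begin{definition}
A prime ideal $\p$ of $R$ is \emph{split} if $\delta(\p\cap\tau^{-1}(\p))\subseteq\p$.
\end{definition}

By the $q$-skew relation and \eqref{equivariance}, the split primes are permuted by $\tau$ and by $G$.

\begin{lemma}\label{split}
For each split prime $\p$ there is $a_\p\in\Fract(R/\p)$ such that
\begin{equation}\label{ap}
\overline{\delta(r)}=a_\p\,\bar r-\overline{\tau(r)}\,a_\p\qquad(r\in R),
\end{equation}
where bars denote cosets modulo $\p$. These elements can be chosen so that $g(a_\p)=\kappa_ga_{g(\p)}$ for all $g\in G$.
\end{lemma}

\begin{proof}
If $\tau(\p)=\p$, then $\delta(\p)\subseteq\p$. By (a) and Lemma \ref{normalize}, there is a unique solution of \eqref{ap} with $\tau(a_\p)=q^{-1}a_\p$, and we choose it.

If $\tau(\p)\ne\p$, then $I=\tau^{-1}(\p)$ is not contained in $\p$, as $R$ is noetherian. Because $\p$ is split, $\bar t\mapsto\overline{\delta(t)}$, $t\in I$, is a well-defined map on the nonzero ideal $\bar I$. It is right $R$-linear, since $\delta(tr)\equiv\delta(t)r$ modulo $\p$. So it is left multiplication by a unique $a_\p\in\Fract(R/\p)$. Now take $t\in I$ regular modulo $\p$. From $\delta(rt)=\tau(r)\delta(t)+\delta(r)t$ we obtain \eqref{ap} by cancelling $\bar t$. Putting $r=t$ in \eqref{ap} shows that the solution is unique.

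In both cases the last assertion follows from uniqueness and \eqref{equivariance}.
\end{proof}

For an $(\Omega,R)$-bimodule $U$ we have $U\otimes_RA=\bigoplus_{i\ge0}U\otimes x^i$. The next lemma detects split primes inside this bimodule.

\begin{lemma}\label{second}
Let $m\ge1$ with $q^m\ne1$. Suppose that $\bigoplus_{i\le m}U\otimes x^i$ has an $(\Omega,R)$-subbimodule $W$ such that taking the coefficient of $x^m$ is a bijection $W\to U$. If a prime $\p$ of $R$ is the annihilator of a bimodule direct summand $U_0$ of $U$, then $\p$ is split.
\end{lemma}

\begin{proof}
Write the element of $W$ with top coefficient $u$ as $w(u)=u\otimes x^m+\phi(u)\otimes x^{m-1}+\dotsb$. Then $w(u)r=w(u\tau^m(r))$ for $r\in R$. Also
\[
x^mr=\tau^m(r)x^m+c\,\delta\tau^{m-1}(r)x^{m-1}+\dotsb,\qquad c=1+q^{-1}+\dots+q^{1-m}\ne0.
\]
Comparing coefficients of $x^{m-1}$, with $s=\tau^{m-1}(r)$, gives
\[
c\,u\delta(s)=\phi(u\tau(s))-\phi(u)s\qquad(u\in U,\ s\in R).
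\]
Take $u\in U_0$ and $s\in\p\cap\tau^{-1}(\p)$, and project onto $U_0$. Both terms on the right vanish, so $U_0\delta(s)=0$.
\end{proof}

\begin{theorem}\label{onestep}
Under assumptions {\rm(a)} and {\rm(b)}, there are an integer $m$, a prime ideal $Q$ of $R[y;\tau^m]$, and an isomorphism
\[
\Fract(A/P)\cong M_m\bigl(\Fract(R[y;\tau^m]/Q)\bigr),
\]
where either $m=1$ or $m$ is the finite order of $q$. In the second case, $y\in Q$ if $\theta\in P$.

Moreover, suppose that $g\in G$ stabilizes $P$. Extend $g|_R$ to an automorphism $g'$ of $R[y;\tau^m]$ by $g'(y)=\kappa_g^my$. Then $g'(Q)=Q$, and $g$ acts on the right side as the entrywise action of $g'$ followed by an inner automorphism.
\end{theorem}

\begin{proof}
\emph{Case 1: some simple $(\Omega,R)$-subbimodule $U$ of $\Omega$ has split annihilator $\p$.} We show that $m=1$ works. Define a left $\Omega$-linear map $\eta:U\to\Omega$ by $\eta(u)=ux-ua_\p$. By \eqref{ap},
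\begin{equation}\label{eta}
\eta(u)r=\eta(u\tau(r))\qquad(u\in U,\ r\in R).
\end{equation}
So $\eta(U)$ is zero, or is a simple subbimodule with the split annihilator $\tau^{-1}(\p)$. Repeating the construction as long as the result is nonzero, we obtain $U_0=U,\ U_1=\eta(U),\ U_2,\dotsc$ with $U_jx\subseteq U_j+U_{j+1}$.

Suppose that $U_j\ne0=U_{j+1}$ for some $j$. Then $U_j=U_jA=\Omega$, so $\Omega$ is a simple bimodule and $U=U_j=\Omega$. Thus $P\cap R=\p$, the ring $\Fract(R/\p)$ is a subring of $\Omega$, and $x=a_\p$ in $\Omega$. By Lemma \ref{bimodules}(3), $\Omega=\Fract(R/\p)$. The ideal $Q$ generated by $\p$ and $y$ has all the required properties.

Suppose instead that every $U_j$ is nonzero. As the bimodule $\Omega$ has finite length, only finitely many annihilators $\tau^{-j}(\p)$ occur, so the $\tau$-orbit of $\p$ is finite. By Lemma \ref{bimodules}(1), $\Omega=\sum_jU_j$. Hence $I=P\cap R$ is the intersection of this orbit. A regular element of $R/I$ acts bijectively on each $U_j$, so it is a unit of $\Omega$. Therefore $\Omega$ contains
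\[
E=\Fract(R/I)=\prod_{\p'}\Fract(R/\p'),
\]
where $\p'$ runs over the orbit. Put $a=(a_{\p'})\in E$. Right multiplication by $x-a$ restricts to the map $\eta$ on each $U_j$, so \eqref{eta} gives $(x-a)r=\tau(r)(x-a)$ in $\Omega$ for all $r\in R$.

We thus have a homomorphism $R[y;\tau]\to\Omega$ with $y\mapsto x-a$. Let $Q$ be its kernel and $C$ its image. The subring $\sum_iE(x-a)^i$ contains $A/P$, and any finitely many of its elements can be multiplied into $C$ on the left by one regular element of $R/I$. It follows that $C$ is a left order in $\Omega$. So $Q$ is prime and $\Fract C=\Omega$. If $g\in G$ stabilizes $P$, then it stabilizes $I$, and $g(a)=\kappa_ga$ by Lemma \ref{split}. The homomorphism therefore intertwines $g'$ and $g$.

\emph{Case 2: no simple $(\Omega,R)$-subbimodule of $\Omega$ has split annihilator.} Let $U$ be one such simple subbimodule. The multiplication map $U\otimes_RA\to\Omega$ has nonzero kernel, since its domain has infinite length over $\Omega$. Let $j\ge1$ be the least degree in $x$ of a nonzero element of the kernel, and let $W$ be the part of the kernel of degree at most $j$. Taking the coefficient of $x^j$ maps $W$ injectively onto a nonzero subbimodule of $U$, hence onto $U$. By Lemma \ref{second}, $q^j=1$. So $q$ has finite order $\ell$, and we show that $m=\ell$ works.

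With $\theta$ as in (b), the subring $B=R[\theta;\tau^\ell]$ is noetherian, and $A=\bigoplus_{i<\ell}Bx^i$. From now on, let $U$ be a simple $(\Omega,B)$-subbimodule of $\Omega$. Choose a simple $(\Omega,R)$-subbimodule $U_0\subseteq U$. Then $U=\sum_jU_0\theta^j$, and each $U_0\theta^j$ is zero or simple over $(\Omega,R)$. So $U$ is a semisimple $(\Omega,R)$-bimodule, and $U_0$ is a direct summand. Put
\[
V=U\otimes_BA=\bigoplus_{i<\ell}U\otimes x^i,\qquad V_j=\bigoplus_{i\le j}U\otimes x^i\quad(j<\ell).
\]
Since $\theta x=x\theta$, each $V_j$ is an $(\Omega,B)$-subbimodule.

We claim that $V_0$ is the only simple $(\Omega,B)$-subbimodule of $V$. Let $W$ be one, let $j$ be least with $W\subseteq V_j$, and suppose that $j\ge1$. Then $W\cap V_{j-1}=0$. The coefficients of $x^j$ in elements of $W$ form a nonzero $(\Omega,B)$-subbimodule of $U$, so they exhaust $U$. As $q^j\ne1$, Lemma \ref{second} shows that $U_0$ has split annihilator. This contradiction proves the claim.

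The multiplication map $V\to\Omega$ is injective on $V_0$, hence injective. It is surjective by Lemma \ref{bimodules}(1). Thus
\[
\Omega=U\oplus Ux\oplus\dots\oplus Ux^{\ell-1}\cong U^\ell,
\]
and $U$ is the only simple $(\Omega,B)$-subbimodule of $\Omega$. Let $Q$ be its annihilator in $B$, a prime ideal containing $P\cap B$, and let $F=\Fract(B/Q)$.

The right action of $M_\ell(F)$ on $U^\ell$ gives a homomorphism $\iota:M_\ell(F)\to\operatorname{End}({}_\Omega\Omega)=\Omega$, which is injective because $M_\ell(F)$ is simple. For $f\in A$, write $x^if=\sum_j\rho_{ij}(f)x^j$ with $\rho_{ij}(f)\in B$ and $0\le i,j<\ell$. Then $\iota$ sends the matrix $(\rho_{ij}(f)+Q)$ to $f+P$. By Lemma \ref{bimodules}(3), $\iota$ is an isomorphism.

Finally, identify $B$ with $R[y;\tau^\ell]$ by $\theta\mapsto y$, and let $g\in G$ stabilize $P$. By (b), $g$ restricts to $g'$ on $B$. It stabilizes $U$ by uniqueness, and hence stabilizes $Q$. Applying $g$ to the equation defining $\rho_{ij}$ gives $\rho_{ij}(g(f))=\kappa_g^{j-i}g'(\rho_{ij}(f))$. So $g$ acts on $A/P$, and therefore on $\Omega=M_\ell(F)$, as $g'$ followed by conjugation by a diagonal matrix over $k$.
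\end{proof}

\section{Main Theorem}

To iterate Theorem \ref{onestep}, we move the last variable that carries a derivation to the top. This reordering is taken from \cite[Lemmas 4.1 and 4.2]{haynal}.

\begin{lemma}\label{reorder}
Let $A$ be admissible over $k$, with $\delta_j\ne0$ and $\delta_i=0$ for all $i>j$. Then the $x_i$ with $i\ne j$ generate the admissible algebra
\[
R=A_{j-1}[x_{j+1};\tau_{j+1}]\dotsb[x_n;\tau_n],
\]
and $A=R[x_j;\tau,\delta]$, where $\tau(x_i)=\lambda_{ji}x_i$ for all $i\ne j$ and $\delta$ is $q_j$-skew.
\end{lemma}

\begin{proof}
The description of $R$ holds because each $\tau_i$ scales the generators. For $i>j$ we have $x_jx_i=\lambda_{ji}x_ix_j$. So $A=\bigoplus_{t\ge0}Rx_j^t$ and $x_jR\subseteq Rx_j+R$. This gives $\tau$ and $\delta$, with $\delta=\delta_j$ on $A_{j-1}$ and $\delta(x_i)=0$ for $i>j$. The $\tau$-derivations $\tau^{-1}\delta\tau$ and $q_j\delta$ agree on the generators of $R$, so they are equal.
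\end{proof}

\begin{theorem}\label{main}
Let $A=k[x_1][x_2;\tau_2,\delta_2]\dotsb[x_n;\tau_n,\delta_n]$, where $\tau_i(x_j)=\lambda_{ij}x_j$ for $j<i$, and each nonzero $\delta_i$ is $q_i$-skew with $q_i\ne1$. Let $P$ be any prime ideal of $A$. Then there are positive integers $m_1,\dots,m_n$ and a prime ideal $Q$ of $\Om(k^n)$, where $\mu_{ij}=\lambda_{ij}^{m_im_j}$, with the following properties.

{\rm(1)} For each $i$, either $m_i=1$, or $\delta_i\ne0$ and $q_i$ is a root of unity of order $m_i$.

{\rm(2)} With $N=m_1\dotsm m_n$,
\[
\Fract(A/P)\cong M_N\bigl(\Fract(\Om(k^n)/Q)\bigr).
\]

{\rm(3)} Under this isomorphism, every diagonal automorphism of $A$ stabilizing $P$ agrees, up to an inner automorphism, with the entrywise action of a diagonal automorphism of $\Om(k^n)$ stabilizing $Q$.
\end{theorem}

\begin{proof}
We use induction on the number of nonzero $\delta_i$, for all $n$ at once. If that number is zero, then $A=\Ol(k^n)$ and there is nothing to prove. Otherwise write $A=R[x_j;\tau,\delta]$ as in Lemma \ref{reorder}, and let $G$ be the group of all diagonal automorphisms of $A$. We check the two assumptions of the previous section.

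The algebra $R$ has fewer nonzero derivations than $A$, and $\tau$ is a diagonal automorphism of $R$. Let $\p$ be a prime of $R$ stable under $\tau$ and $\delta$. By (2) and (3) for $R$ and $\p$, together with Proposition \ref{balanced} and Lemma \ref{morita}, the automorphism induced by $\tau$ on $\Fract(R/\p)$ is balanced. So $\delta$ is inner on $\Fract(R/\p)$, and (a) holds. Assumption (b) is Theorem \ref{theta}, applied to the reordered presentation of $A$.

Theorem \ref{onestep} now gives an integer $m_j$ satisfying (1) and a prime ideal $P'$ of $C=R[y;\tau^{m_j}]$ such that
\[
\Fract(A/P)\cong M_{m_j}\bigl(\Fract(C/P')\bigr).
\]
Under this isomorphism, each element of $G$ stabilizing $P$ acts, up to an inner automorphism, through a diagonal automorphism of $C$ stabilizing $P'$.

The algebra $C$ is admissible over $k$. Give its generator $y$ the index $j$. Then the matrix of $C$ is obtained from $\boldsymbol\lambda$ by raising the entries in row $j$ and column $j$ to the power $m_j$. The derivation attached to $y$ is zero, and the other nonzero derivations are those of $A$. So the induction hypothesis applies to $C$ and $P'$, and it attaches the integer $1$ to $y$. Composing the two isomorphisms proves (1), (2) and (3).
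\end{proof}

By \eqref{twisted}, every $\Fract(A/P)$ is therefore a matrix ring over the quotient ring of a twisted group algebra, over a field, of an abelian group with at most $n$ generators. In the corollaries below, $A$ is as in Theorem \ref{main}. The first removes the higher derivations from \cite[Corollary 6.3]{haynal}.

\begin{corollary}\label{complete}
Let $P$ be a prime ideal of $A$. If $P$ is completely prime, or if no $q_i$ is a root of unity, then $\Fract(A/P)\cong\Fract(\Ol(k^n)/Q)$ for some prime ideal $Q$.
\end{corollary}

\begin{proof}
In the first case $\Fract(A/P)$ is a division ring, so $N=1$. Thus all $m_i=1$ in both cases.
\end{proof}

The second extends to all prime factors the De Concini-Procesi formula \cite[Proposition 7.1]{DP} for the PI degree of a quantum affine space.

\begin{corollary}\label{pidegree}
Suppose that $\lambda_{ij}=\zeta^{c_{ij}}$ for a primitive $e^{\text{th}}$ root of unity $\zeta\in k$ and integers $c_{ij}$. For every prime ideal $P$ of $A$ there are integers $m_i$ as in Theorem {\rm\ref{main}(1)} and a subset $J\subseteq\{1,\dots,n\}$ such that
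\[
\PIdeg(A/P)=m_1\dotsm m_n\sqrt h,
\]
where $h$ is the size of the image of the map $\Z^J\to(\Z/e\Z)^J$ with matrix $(m_im_jc_{ij})_{i,j\in J}$. This PI degree divides a power of $e$. If $k$ is algebraically closed, the dimension of every simple $A$-module has this form.
\end{corollary}

\begin{proof}
Take $Q$ from Theorem \ref{main}, and $J$ and $\Gamma$ as in \eqref{twisted}. Then $|\Gamma|=h$, so $\Fract(\Om(k^n)/Q)$ has dimension $h$ over its center. This gives the formula. Clearly $h$ divides $e^n$. If $\delta_i\ne0$, then $q_i^{-1}$ is an eigenvalue of $\tau_i$ on $T_{i-1}$ by Theorem \ref{torus}, so $q_i$ is a power of $\zeta$ and $m_i$ divides $e$. Finally, $A$ is an affine PI algebra. Over an algebraically closed field, a simple module with annihilator $P$ therefore has dimension $\PIdeg(A/P)$.
\end{proof}

When higher derivations are present, the original matrix $\boldsymbol\lambda$ serves for all primes. We state the hypothesis as in \cite[Hypothesis 1.2]{LLR}; the terminology is that of \cite[Definition 2.2]{haynal}. As noted in \cite{LLR}, it covers quantum matrices, quantized Weyl algebras, quantum symplectic and Euclidean spaces, and quantum Schubert cell algebras.

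\begin{corollary}\label{higher}
Suppose that each $\delta_i$ extends to a locally nilpotent, iterative higher $q_i$-skew $\tau_i$-derivation $\{d_{i,p}\}$, and that $\tau_jd_{i,p}=\lambda_{ji}^pd_{i,p}\tau_j$ on $A_{i-1}$ for all $p$ and all $j>i$. Then for every prime ideal $P$ of $A$ there are an integer $N\ge1$ and a prime ideal $Q$ of $\Ol(k^n)$ with
\[
\Fract(A/P)\cong M_N\bigl(\Fract(\Ol(k^n)/Q)\bigr).
\]
\end{corollary}

\begin{proof}
Again we use induction on the number of nonzero derivations, writing $A=R[x;\tau,\delta]$ with $x=x_j$ as in Lemma \ref{reorder}. The algebra $R[y;\tau]$, with $y$ returned to position $j$, satisfies the same hypotheses. So it suffices to express $\Fract(A/P)$ as a matrix ring over the quotient ring of a prime factor of $R[y;\tau]$. Assumption (a) holds as in the proof of Theorem \ref{main}. If $q=q_j$ is not a root of unity, Theorem \ref{onestep} gives the result.

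Let $q$ have order $\ell$. By \cite[Lemma 2.1]{LLR}, $\delta$ extends to a locally nilpotent, iterative higher $q$-skew $\tau$-derivation $\{d_p\}$ on $R$. Iterativity gives $\delta^\ell=(\ell)!_q\,d_\ell=0$, so (b) holds with the normal element $\theta=x^\ell$. By \cite[Theorem 3.7]{haynal}, the powers of $x$ form an Ore set and $A[x^{-1}]\cong R[y^{\pm1};\tau]$. If $x^\ell\notin P$, then $P$ survives in this localization and we are done. If $x^\ell\in P$, apply Theorem \ref{onestep}. Either $m=1$, or $y\in Q$ and $R[y;\tau^\ell]/Q$ is a prime factor of $R$, hence of $R[y;\tau]$.
\end{proof}

\section{Examples}

The condition $q_i\ne1$ cannot be dropped from Theorem \ref{main}: the first Weyl algebra is a noncommutative domain with all $\lambda_{ij}=1$. The examples below concern the other features of our results.

\subsection{The matrix ring is necessary}
Let $q\in k$ have finite order $\ell\ge2$, and let $p\in k^\times$ have infinite order. Consider the quantum Heisenberg algebra $A$ with generators $u,z,x$ and relations
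\[
zu=p\,uz,\qquad xz=p\,zx,\qquad xu=pq\,ux+z.
\]
It is admissible over $k$. Its one nonzero derivation, given by $\delta(u)=z$ and $\delta(z)=0$, is $q$-skew and locally nilpotent. There is an $A$-module with basis $v_0,\dots,v_{\ell-1}$ and action
\[
uv_i=v_{i+1},\qquad zv_i=p^iv_i,\qquad xv_i=p^{i-1}(1+q+\dots+q^{i-1})v_{i-1},
\]
where $v_{-1}=v_\ell=0$. The eigenvalues of $z$ are distinct, and $u$ and $x$ connect adjacent basis vectors. So the annihilator $P$ satisfies $A/P\cong M_\ell(k)$.

No prime factor of $\Ol(k^3)$ has quotient ring $M_\ell(k)$. Indeed, each generator would map to zero or to an invertible matrix. Taking determinants shows that two invertible matrices can commute up to a scalar only if the scalar is a root of unity. As $p$ and $pq$ have infinite order, at most one generator could survive, and the factor would be commutative.

\subsection{A derivation that is not nilpotent}
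Let $\operatorname{char}k\ne2$, and let $\varepsilon\in k$ satisfy $\varepsilon^2=-1$. The relations
\[
u_1u_2=\varepsilon u_2u_1,\qquad xu_1=\varepsilon u_1x+u_2,\qquad xu_2=-\varepsilon u_2x+u_1
\]
define a member of a family considered in \cite[Section 3]{jordan}. Here $\delta$ is $(-1)$-skew and $\delta^2(u_i)=u_i$. So $\delta$ is not locally nilpotent, and it extends to no iterative higher $(-1)$-skew derivation. In Theorem \ref{theta} one may take $\theta=x^2-\frac12$.

Now adjoin $w$ with $wx=xw$ and $wu_i=p\,u_iw$, where $p\in k^\times$ has infinite order. The resulting algebra is admissible and is not PI. Theorem \ref{main} applies to all of its prime ideals, although it satisfies neither the hypotheses of \cite{cauchon}, \cite{haynal} and \cite{LLR} nor the PI hypothesis of \cite{LM}.

\subsection{Arbitrary coefficient domains}
Theorem \ref{torus} fails without a hypothesis on $R$, already for $n=1$. Let $q\in k$ have finite order $\ell\ge2$, and let $R$ be the free skew field over $k$ on $u_0,u_1,\dotsc$. It is obtained from the free algebra by universally inverting all full matrices, and its center is $k$; see \cite{cohn}. On the free algebra define
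\[
\tau(u_i)=q^{-i}u_i,\qquad\delta(u_i)=u_{i+1}.
\]
Then $\tau$ extends to $R$. The homomorphism $r\mapsto\left(\begin{smallmatrix}\tau(r)&\delta(r)\\0&r\end{smallmatrix}\right)$ into upper triangular matrices over $R$ inverts all full matrices, so $\delta$ extends as well. It is $q$-skew, and $A=R[x;\tau,\delta]$ is admissible over the noetherian domain $R$.

We claim that $A$ is simple. Let $f=x^m+\sum_{j<m}f_jx^j$ have least degree in a nonzero ideal. Then $fr=\tau^m(r)f$ for all $r\in R$. Choose $t$ so that all $f_j$ lie in the division subalgebra generated by $u_0,\dots,u_t$. If $m\ge1$, comparing constant terms for $r=u_t$ gives
\[
u_{t+m}=\tau^m(u_t)f_0-\sum_{j<m}f_ju_{t+j}.
\]
The automorphism of $R$ that adds $1$ to $u_{t+m}$ and fixes the other generators fixes the right side, a contradiction. So $m=0$, proving the claim.

If $z$ is a nonzero central element of $\Fract A$, then $\{a\in A\mid az\in A\}$ is a nonzero ideal, so $z\in A$. Likewise $z^{-1}\in A$, and so $z\in R$. Hence $\Fract A$ has center $k$. On the other hand $\tau^\ell=\mathrm{id}$, so the center of $\Fract R[y;\tau]$ contains the transcendental element $y^\ell$. These two $k$-algebras are not isomorphic.

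We end with the point that our method leaves unresolved.

\begin{question}
Let $A$ be admissible over $k$ and let $P$ be a prime ideal of $A$. Is $\Fract(A/P)$ always a matrix ring over $\Fract(\Ol(k^n)/Q)$ for some prime ideal $Q$, with the original matrix $\boldsymbol\lambda$ in place of $\boldsymbol\mu$?
\end{question}

Corollaries \ref{complete} and \ref{higher} give a positive answer when $P$ is completely prime, when no $q_i$ is a root of unity, and when compatible higher derivations exist.

\end{document}
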